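\documentclass[doublecol]{epl2}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\avg}[1]{\langle #1 \rangle}
\newcommand{\Tr}{\mathrm{Tr}\,}

\title{The Sagnac Effect with Independent Condensates in Lossy Optical Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\pacs{03.75.Dg}{Atom and neutron interferometry}
\pacs{37.10.Jk}{Atoms in optical lattices}
\pacs{06.20.-f}{Metrology}

\abstract{
We show that $N$ unentangled atoms in a ring lattice with laser-assisted tunneling can detect a rotation of order $1/N$ at fixed tunneling amplitudes, interrogation time and loss rate. Independent condensates interfere only with their neighbors, and a product of population imbalances gives the Sagnac phase of the whole ring, whose length grows as $\sqrt N$. We then bound all protocols that start without coherence between sites, allowing interactions, entanglement, imaging and feedback. The $1/N$ law is optimal among rings of any size and shape, and optimal up to a logarithm on any part of the square lattice. Every protocol fed by one compact source is limited to $1/\sqrt N$.}

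\begin{document}
\maketitle

\section{Introduction}
An atom of mass $M$ that encircles an area $A$ on a platform rotating at the rate $\Omega$ acquires the Sagnac phase $\Phi=2M\Omega A/\hbar$. Free-flight gyroscopes based on this phase have reached $6\times10^{-10}\,\mathrm{rad\,s^{-1}Hz^{-1/2}}$ with thermal beams \cite{Gustavson} and $3\times10^{-8}\,\mathrm{rad\,s^{-1}Hz^{-1/2}}$ with cold atoms \cite{Savoie}, and guided and trapped versions are being developed \cite{Moan,Krzyzanowska,Dash}. Jiang \emph{et al.} \cite{Jiang} proposed to use the counterorbiting spin components of bosons in an optical lattice with laser-assisted tunneling (LAT) \cite{Aidelsburger,Miyake}. From the shot noise of the imaging light they estimated a sensitivity proportional to $N^{-1/2}$, equal to $4\times10^{-7}\,\mathrm{rad\,s^{-1}Hz^{-1/2}}$ for $N=10^6$ atoms.

Other ring and lattice proposals seek a better scaling from entanglement \cite{Cooper,Ragole,Dengis}, from many Josephson junctions \cite{Nesti}, or from an interrogation time that grows with $N$ \cite{Ymai}. However, trapped atoms have a finite lifetime, and loss restricts any device of fixed size to $N^{-1/2}$ \cite{Escher,DCS}. A larger ring is no obvious remedy, since the atoms are lost before they can travel around it or make it coherent. We therefore ask how small a rotation $N$ short-lived atoms can detect when the size of the lattice is free.

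A geometry in which no particle has to circle the loop is known from the interference of independent sources \cite{Yurke} and from the multiparticle Aharonov--Bohm effect \cite{Samuelsson,Sim}. The ring of Sim and Sukhorukov \cite{Sim} is the closest precursor of ours. Two problems stand between this geometry and an answer. First, with one particle per source, the signal requires every particle to survive and falls exponentially with the number of sources. Second, the known loss bounds \cite{Escher,DCS} weaken without limit as the ring grows, so they do not determine the optimum.

We solve both problems here. We fill the sources with condensates, use spin-dependent LAT to record two quadratures of each fringe, and combine the fringes into a closure phase, as is done in astronomy \cite{Jennison,Kulkarni}. The detectable rotation then scales as $1/N$. We prove converse bounds by combining the method of Refs.~\cite{Escher,DCS} with the fact that a flux of $2\pi$ through a plaquette has no effect on the atoms.

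\section{Model}
We consider bosons with spin on an arbitrary finite part of a square lattice with spacing $a$. In the rotating frame,
\begin{equation}\label{eq:H}
H=-\sum_{e=(r,r')}\big[e^{i\phi_e}\,\hat b^\dag_{r'}G_e(t)\,\hat b_r+h.c.\big]+H_c(t).
\end{equation}
Here $\hat b_r$ is the spinor of annihilation operators at site $r$, the sum runs over nearest-neighbor bonds, and $\phi_e=\frac M\hbar\int_r^{r'}(\vec\Omega\times\vec r)\cdot d\vec r$. The spin matrices $G_e$ are adjustable, with $\|G_e\|\le K_e$, where $K_e=K$ along $x$ and $K_e=J$ along $y$. The term $H_c$ commutes with every occupation number $\hat n_r=\hat b_r^\dag\hat b_r$. It may contain potentials, spin rotations, interactions of any range and strength, and couplings to lossless ancillas. It depends on $\Omega$ at most through the centrifugal potential. The Harper Hamiltonian of Ref.~\cite{Jiang} is a special case.

Atoms are lost at the rate $\gamma$, with jump operators $\sqrt\gamma\,\hat b_{r,\sigma}$, and are not replaced. The largest group velocities and the natural unit of rotation are
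\begin{equation}
v_x=\frac{2Ka}{\hbar},\quad v_y=\frac{2Ja}{\hbar},\quad
\Omega_*=\frac{\hbar\gamma^2}{Mv_xv_y}.
\end{equation}

A \emph{protocol} starts from an $\Omega$-independent state that has mean atom number $N$ and commutes with every $\hat n_r$. The atoms may thus be placed anywhere and their spins may be entangled, but coherence between sites must be produced by tunneling. In particular, a condensate that is already coherent around the ring is not a free resource. The protocol may last any time $T$. It may include measurements whose Kraus operators commute with every $\hat n_r$, such as non-destructive imaging, and later controls may depend on the outcomes.

Let $\Omega_{min}$ be the infimum of the rates $\Omega>0$ for which some protocol distinguishes $+\Omega$ from $-\Omega$ with error probability at most $1/4$. By Chebyshev's inequality, any estimator with root-mean-square error below $\Omega/2$ at $\pm\Omega$ does so. For ring lattices, that is, simple closed lattice paths of any size and shape, we shall show that
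\begin{equation}\label{eq:ring}
0.34\,\frac{\Omega_*}{N}\le\Omega_{min}\le6.5\,\frac{\Omega_*}{N}.
\end{equation}
The upper bound holds for large $N$ when $\hbar\gamma/K$ and $\hbar\gamma/J$ are sufficiently small. If all lattice geometries are admitted, then for large $N$
\begin{equation}\label{eq:any}
\Omega_{min}\ge c\,\frac{\Omega_*}{N\ln N},
\end{equation}
where $c>0$ does not depend on $N$ or on the geometry. If all atoms start in one region $|x|\le v_x/\gamma$, $|y|\le v_y/\gamma$, then on any lattice
\begin{equation}\label{eq:one}
\Omega_{min}\ge0.057\,\frac{\Omega_*}{\sqrt N}.
\end{equation}
The last bound covers Mach--Zehnder and multi-loop interferometers fed by a compact cloud, even if the cloud is squeezed or prepared in a cat state.

\section{The Sagnac effect with independent sources}
In this section $H_c=0$; we return to the centrifugal term below. Let $L$ be a multiple of four, and take a rectangular ring with sides $Ld_xa/2$ and $Ld_ya/2$. Assign each site to the side of its outgoing counterclockwise bond, and cut each side into $L/2$ chains of $d_x$ or $d_y$ sites, which we call arms. The $2L$ bonds that join the arms serve alternately as sources and detectors.

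One site of each source holds an independent condensate, with a Poissonian atom number of mean $N/L$ and spin state $(|\!\uparrow\rangle+|\!\downarrow\rangle)/\sqrt2$. This is a coherent state with a uniformly random phase $\chi_j$, $j=1,\dots,L$. The sequence has three steps. A tunneling pulse on each source bond splits the condensate equally between two arms. Each half is then carried to the far end of its arm. Finally, a pulse on each detector bond mixes the halves from neighboring sources, and the atoms on its two sites are counted for each spin. The last pulse has the LAT phase $\frac\pi4\sigma_z$, so the two spin components see fringes shifted by $\pi/2$.

There are two ways to cross an arm of $d$ sites. Switching on its bonds one after another, each for a time $\pi\hbar/2K_e$, transfers the atoms exactly, at $1/\pi$ of the largest group velocity. The full velocity is approached with a wave packet, as in quantum wires \cite{Osborne,Haselgrove}. Successive partial swaps spread the amplitude into a smooth, compactly supported packet of $w\approx\sqrt d$ sites in a time $O(w\hbar/K_e)$. Uniform tunneling with phase $\pi/2$ then gives $\dot\psi_m=-(K_e/\hbar)(\psi_{m+1}-\psi_{m-1})$. By Taylor's formula, the packet translated rigidly at $2K_e/\hbar$ sites per unit time solves this equation up to a residual of norm $O(K_e/\hbar w^3)$. The error accumulated along the arm is $O(d/w^3)=O(d^{-1/2})$, and reversed partial swaps collect the packet on the last site. We may therefore write
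\begin{equation}\label{eq:area}
d_{x,y}\,a=\nu v_{x,y}T,\qquad A=\tfrac14\nu^2v_xv_yL^2T^2 .
\end{equation}
Let $\eta$ be the probability that an atom is counted, made equal in all arms by attenuation if necessary. For swaps, $\nu=1/\pi$ up to rounding and $\eta=e^{-\gamma T}$. For packets, $\nu\to1$ and $\eta\to e^{-\gamma T}$ as the arms become long.

Each arm is an open chain, so rotation only multiplies its transfer amplitude by the phase factors of its bonds. The fringe phase at detector $j$ is thus exactly
\begin{equation}
\varphi_j=\chi_j-\chi_{j+1}+\sum_{e:\,j\to j+1}\phi_e ,
\end{equation}
after known pulse phases are subtracted. Each $\varphi_j$ is random, but $\sum_j\varphi_j=\Phi$.

Linear evolution and loss map products of coherent states to products of coherent states, so no entanglement arises. For given $\chi_j$, all counts are independent Poisson variables. At detector $j$ their means are $\frac\mu4(1\pm\cos\varphi_j)$ for one spin and $\frac\mu4(1\pm\sin\varphi_j)$ for the other, with $\mu=\eta N/L$. From the two population imbalances we form
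\begin{equation}
Z_j=\frac2\mu\big(\Delta N_{j,\uparrow}+i\Delta N_{j,\downarrow}\big),\qquad W=\prod_{j=1}^LZ_j .
\end{equation}
Write $Z_j=e^{i\varphi_j}(1+\zeta_j)$. The second and fourth cumulants of each imbalance equal $\mu/2$, so
\begin{equation}\label{eq:moments}
\begin{gathered}
\avg{\zeta_j}=\avg{\zeta_j^2}=0,\qquad\avg{|\zeta_j|^2}=4/\mu,\\
\avg{|\zeta_j|^4}=32/\mu^2+16/\mu^3 .
\end{gathered}
\end{equation}
Independence now gives $\avg W=e^{i\Phi}$, $\avg{W^2}=e^{2i\Phi}$ and $\avg{|W|^2}=(1+4/\mu)^L$, whatever the source phases. The noise per shot in the quadrature that carries the signal is exactly
\begin{equation}\label{eq:var}
\delta\Phi^2\equiv\avg{[\mathrm{Im}(We^{-i\Phi})]^2}
=\frac12\Big[\Big(1+\frac{4L}{\eta N}\Big)^{L}-1\Big].
\end{equation}
For $L^2\ll\eta N$ this is $2L^2/\eta N$, and Eq.~(\ref{eq:area}) yields
\begin{equation}\label{eq:sens}
\delta\Omega=\frac{\hbar\,\delta\Phi}{2MA}\simeq
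\frac{2\sqrt2\,\hbar}{\nu^2Mv_xv_yT^2\,L\sqrt{\eta N}} .
\end{equation}
Dividing the same atoms among more sources thus improves the sensitivity in proportion to $L$, until $L\sim\sqrt{\eta N}$.

To treat a single shot in that regime, let $N\to\infty$ with $2L^2/\eta N\to s^2$. By Eq.~(\ref{eq:moments}), $\sum_j\avg{|\zeta_j|^2}$ stays bounded and $\sum_j\avg{|\zeta_j|^4}\to0$. Hence $\max_j|\zeta_j|$, $\sum_j\zeta_j^2$ and $\sum_j|\zeta_j|^3$ tend to zero in probability. Expanding $\ln(1+\zeta_j)$ gives
\begin{equation}
\arg W=\Phi+\sum_j\mathrm{Im}\,\zeta_j+o(1)\pmod{2\pi}.
\end{equation}
By Lyapunov's central limit theorem, the sum tends to a centered Gaussian $\xi$ of variance $s^2$. Choose $s^2=1.8$, so that $L^2\simeq0.9\,\eta N$. For $\Phi=\pm\pi/2$, the sign of $\mathrm{Im}\,W$ is wrong with limiting probability at most $P(|\xi|>\pi/2)<0.243$. With $T=2/\gamma$ and $\eta\to e^{-2}$, this phase corresponds to
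\begin{equation}
\Omega=\frac{\pi e^2}{3.6\,\nu^2}\frac{\Omega_*}{N}<\frac{6.45}{\nu^2}\frac{\Omega_*}{N}.
\end{equation}

The centrifugal potential does not alter this conclusion. On a ring within a distance $R$ of the axis, it changes the one-atom propagator by at most $M\Omega^2R^2T/2\hbar$ in norm. It therefore changes the coherent state by at most $\sqrt N$ times as much in trace distance. Since $\Omega=O(1/N)$ and $R^2=O(N)$, the change vanishes as $N^{-1/2}$. This proves the upper bound in Eq.~(\ref{eq:ring}).

One such ring has a range comparable to its resolution. With $H_c=0$, the usual multiscale method \cite{Higgins,Kimmel} removes this restriction. Take rings with $L_k=4\cdot2^k$ sources, $0\le k\le\bar k$, whose phases are $\Phi_k=4^k\Phi_0$ with $|\Phi_0|\le\pi/2$. Give ring $k$ a mean number $150L_k^2/\eta$ of atoms, so that $\avg{|W-e^{i\Phi_k}|^2}<1/36$. Run $40(\bar k-k+1)$ copies of it in parallel, and take the medians of $\mathrm{Re}\,W$ and $\mathrm{Im}\,W$. By the Chebyshev and Hoeffding inequalities, both medians are accurate to $1/3$, and hence the phase to $\pi/6$, except with probability at most $32^{-(\bar k-k+1)}$. At each level choose the branch nearest to four times the previous estimate, starting from zero. The branches are correct until a level fails, because $4\pi/6+\pi/6<\pi$. Level $k$ moves the estimate of $\Phi_0$ by at most $\pi4^{-k}$, so a first failure there leaves a final error of at most $2\pi4^{-k}$. Summing over $k$ gives a mean-square error $O(16^{-\bar k})$ with $O(4^{\bar k})$ atoms in total. The root-mean-square error is therefore $O(\Omega_*/N)$ over a range of order $\Omega_*$.

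\section{The sensitivity limit under atom loss}
We now allow an arbitrary protocol. Consider two experiments that differ only in their bond phases, $\phi_e$ and $\phi_e+\theta_e$. Let $p$ and $p'$ be the distributions of their complete measurement records $o$, and put $B=\sum_o\sqrt{p(o)p'(o)}$. An error probability of at most $1/4$ requires a total variation distance of at least $1/2$. This distance is at most $\sqrt{1-B^2}$, so we need
\begin{equation}\label{eq:need}
1-B\ge1-\sqrt3/2>0.1339 .
\end{equation}
The experiments at $\pm\Omega$ are of this type, since their centrifugal potentials agree. Their fluxes per plaquette differ by $\beta=4M\Omega a^2/\hbar$.

Let $\bar n_r(t)$ be the occupation of site $r$, averaged over the records and over the two experiments, and let $z$ be the largest coordination number. We first show that
\begin{equation}\label{eq:lemma}
\begin{gathered}
1-B\le\frac1{2\gamma}\int_0^Tdt\sum_rD_r\,\bar n_r(t),\\
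D_r=\frac z{\hbar^2}\sum_{e\ni r}K_e^2\,|e^{i\theta_e}-1|^2 .
\end{gathered}
\end{equation}
This is a finite-difference form of the loss bound of Ref.~\cite{DCS}. We derive it with a two-sided master equation of the kind used in Ref.~\cite{Gammelmark}.

For a given past record, diagonalize the one-body operator $H'-H=\hbar\sum_k\delta_k\hat c_k^\dag\hat c_k$. Introduce the block operator
\begin{equation}
\Gamma=\begin{pmatrix}\rho'&X\\X^\dag&\rho\end{pmatrix},
\end{equation}
with all four blocks initially equal to the initial state. Evolve it with the Hamiltonian $\mathrm{diag}(H',H)$ and the jump operators $\sqrt\gamma\,\mathrm{diag}(e^{i\delta_k/\gamma}\hat c_k,\hat c_k)$, and apply each measurement to all blocks without renormalizing. Uniform loss has the same form in every mode basis, so $\rho'$ and $\rho$ are the true unnormalized states. Since $\Gamma$ stays positive, every $E\ge0$ obeys
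\begin{equation}\label{eq:cs}
|\Tr EX|\le\sqrt{\Tr E\rho\;\Tr E\rho'}\le\tfrac12\Tr E(\rho+\rho').
\end{equation}
The sum of $\Tr X$ over records starts at one and is unchanged by measurements. By Eq.~(\ref{eq:cs}), its final modulus is at most $B$. Between measurements,
\begin{equation}
\frac{d\,\Tr X}{dt}=\sum_k\big(\gamma e^{i\delta_k/\gamma}-\gamma-i\delta_k\big)\Tr\hat c_k^\dag\hat c_kX .
\end{equation}
Each coefficient has modulus at most $\delta_k^2/2\gamma$. We apply Eq.~(\ref{eq:cs}) to each term. The one-atom matrix $\delta$ has at most $z$ blocks in each row, of norms at most $K_e|e^{i\theta_e}-1|/\hbar$. The Cauchy--Schwarz inequality gives $\|\delta\psi\|^2\le\sum_rD_r\|\psi_r\|^2$, and hence $\sum_k\delta_k^2\hat c_k^\dag\hat c_k\le\sum_rD_r\hat n_r$. Summing over records and integrating in time proves Eq.~(\ref{eq:lemma}).

A gauge transformation $\exp(i\sum_rg_r\hat n_r)$ preserves the initial state, $H_c$, the measurements and the loss. It therefore changes neither $B$ nor $\bar n_r$. In Eq.~(\ref{eq:lemma}) we may use any $\theta$ that has the correct circulations \emph{modulo} $2\pi$. Each of the three lower bounds follows from one choice of $\theta$, together with $\sum_r\bar n_r=Ne^{-\gamma t}$.

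\emph{Rings.} Let $\tau=\sum_e\hbar/2K_e$ be the round-trip time at the largest group velocities, and let $\Delta\in[-\pi,\pi]$ be the difference of the two Sagnac phases modulo $2\pi$. Choose $\theta_e=\hbar\Delta/2K_e\tau$. Since $z=2$, we have $D_r\le\Delta^2/\tau^2$ and
\begin{equation}\label{eq:Bring}
1-B\le\frac{N(1-e^{-\gamma T})\,\Delta^2}{2\gamma^2\tau^2}.
\end{equation}
A ring with $P_x$ and $P_y$ bonds along the two axes encloses $A\le P_xP_ya^2/4\le v_xv_y\tau^2/16$. For $\pm\Omega$ we also have $\Delta^2\le\pi|\Delta|\le4\pi M\Omega A/\hbar$. The size of the ring cancels, leaving
\begin{equation}
1-B\le\frac\pi8\,\frac{N\Omega}{\Omega_*}.
\end{equation}
With Eq.~(\ref{eq:need}), this proves the lower bound in Eq.~(\ref{eq:ring}).

Equation~(\ref{eq:Bring}) also bounds the sensitivity of a given ring. The Fisher information for $\Phi$ is at most $\liminf_{\Delta\to0}8(1-B)/\Delta^2$, so the Cram\'er--Rao inequality gives
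\begin{equation}\label{eq:CR}
\delta\Phi\ge\frac{\gamma\tau}{2\sqrt{N(1-e^{-\gamma T})}}\ge\frac{\gamma\tau}{2\sqrt N}.
\end{equation}
Our ring has $\tau=2\nu LT$. For $\nu\to1$, $T=2/\gamma$ and $L^2\ll\eta N$, the noise in Eq.~(\ref{eq:var}) exceeds the last expression by the factor $e/\sqrt2<1.93$. On these rings, entanglement and feedback can gain less than a factor of two over independent condensates.

\emph{Arbitrary lattices.} We cancel the flux on average with a lattice of $2\pi$ vortices, as in a type-II superconductor \cite{Abrikosov}. The vortices are only a choice of gauge. Measure lengths in units of $a$, assume $\beta\le2\pi$, and put $\lambda=\sqrt{2\pi/\beta}$. In the cell $u\equiv\max(|x|,|y|)\le\lambda/2$, define
\begin{equation}
\vec f=\Big(\frac\beta2-\frac\pi{4u^2}\Big)(-y,x).
\end{equation}
This field vanishes on the boundary of the cell. Its curl is $\beta$, apart from a point flux $-2\pi$ at the center. Extend it periodically, translate it by a vector chosen uniformly from the cell, and set $\theta_e=\int_e\vec f\cdot d\vec r$. Almost surely, every plaquette has circulation $\beta$ modulo $2\pi$.

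A given bond along $x$ meets a core $u<1/2$ with probability at most $2/\lambda^2$, and in that case we use $|e^{i\theta_e}-1|^2\le4$. Otherwise we use $|e^{i\theta_e}-1|^2\le\int_ef_x^2\,dx$, where $|f_x|\le\pi|y|/4u^2$. The integral of $y^2$ around the square of half-side $u$ is $16u^3/3$. The average over translations therefore obeys
\begin{equation}
\overline{|e^{i\theta_e}-1|^2}\le\frac1{\lambda^2}\Big(8+\frac{\pi^2}3\ln\lambda\Big)
\le\frac{\pi\beta}{12}\Big(7+\ln\frac1\beta\Big),
\end{equation}
and the same holds along $y$. Since $B$ and $\bar n_r$ do not depend on the translation, we can average Eq.~(\ref{eq:lemma}). With $z\le4$ we obtain
\begin{equation}\label{eq:Bany}
1-B\le\frac\pi3\Big(\frac KJ+\frac JK\Big)\frac{N\Omega}{\Omega_*}
\Big(7+\ln\frac{\hbar}{4M\Omega a^2}\Big).
\end{equation}
The right-hand side increases with $\Omega$ for $\beta\le2\pi$. At $\Omega=c\,\Omega_*/(N\ln N)$ it tends to $\frac\pi3(K/J+J/K)c$ as $N\to\infty$, which violates Eq.~(\ref{eq:need}) for small $c$. This proves Eq.~(\ref{eq:any}).

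\emph{One compact source.} Still in lattice units, put $\ell_x=2K/\hbar\gamma$ and $\ell_y=2J/\hbar\gamma$. The symmetric gauge, with $\theta_e=-\beta y/2$ along $x$ and $\beta x/2$ along $y$, gives
\begin{equation}
D_r\le\tfrac12\beta^2\gamma^2(\ell_x^2y^2+\ell_y^2x^2).
\end{equation}
Let $Q=\sum_rx^2\bar n_r$. Neither $H_c$ nor the measurements change $Q$. Tunneling changes it at the rate given by the mean of the one-body operator $xV+Vx$, where the velocity along $x$ obeys $\|V\|\le\gamma\ell_x$. Hence
\begin{equation}
\dot Q\le-\gamma Q+2\gamma\ell_x\sqrt{QNe^{-\gamma t}} .
\end{equation}
Since $Q(0)\le N\ell_x^2$, it follows that $Q\le N\ell_x^2(1+\gamma t)^2e^{-\gamma t}$ and $\int Q\,dt\le5N\ell_x^2/\gamma$. The same holds along $y$. Using $\beta\ell_x\ell_y=4\Omega/\Omega_*$ in Eq.~(\ref{eq:lemma}), we find
\begin{equation}
1-B\le40N(\Omega/\Omega_*)^2 ,
\end{equation}
which proves Eq.~(\ref{eq:one}).

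\section{Experimental considerations}
We take the parameters of Ref.~\cite{Jiang}: $N=10^6$ atoms of $^{87}$Rb, $K/\hbar=2\pi\times0.27\,$kHz, $J/\hbar=2\pi\times0.53\,$kHz and $T=1\,$s. The lattice spacing is not stated there, and we use $a=532\,$nm, which reproduces the quoted estimate. We add a lifetime $1/\gamma=10\,$s and use the slower, exact transport by swaps. Then $d_x\approx1080$ and $d_y\approx2120$, and no atom travels more than $1.2\,$mm. Table~\ref{tab} evaluates Eq.~(\ref{eq:var}) for one shot per second.

\begin{table}
\caption{Sensitivity limited by atom shot noise and loss, without dead time. The estimate of Ref.~\cite{Jiang} is $4\times10^{-7}$ in the same units.}
\label{tab}
\begin{center}
\begin{tabular}{ccc}
$L$ & ring (cm$\times$cm) & $\delta\Omega$ ($\mathrm{rad\,s^{-1}Hz^{-1/2}}$)\\\hline
40 & $1.1\times2.3$ & $8.4\times10^{-8}$\\
200 & $5.7\times11$ & $1.8\times10^{-8}$\\
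600 & $17\times34$ & $8.7\times10^{-9}$
\end{tabular}
\end{center}
\end{table}

The gain comes from a much larger ring, and a larger ring is necessary. The ring of diameter $22a$ considered in Ref.~\cite{Jiang}, taken as a closed lattice path, has $\tau\approx20\,$ms and $2MA/\hbar\approx0.29\,$s. At the same lifetime, Eq.~(\ref{eq:CR}) limits every one-second protocol on it to about $1\times10^{-5}\,\mathrm{rad\,s^{-1}}$, however many photons are collected.

The entries of Table~\ref{tab} are limits of the model (\ref{eq:H}), and controlled LAT over centimeters would be a major experimental step. The sources need no phase locking, but the arms must be stable. Potential differences between two interfering arms shift $\varphi_j$, so static ones must be calibrated. Independent fluctuations of variance $\sigma^2$ at each detector add $L\sigma^2$ to the variance of the closure phase, and the $1/N$ law persists only while $L\sigma^2\lesssim1$. The two spin components of a source must also keep their relative phase, and collisions must be negligible, as is assumed in Ref.~\cite{Jiang}. The lower bounds require none of these conditions.

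\section{Conclusion}
We have determined how the smallest detectable rotation scales with the atom number in a lossy lattice. Independent condensates, read out through spin-resolved population imbalances, detect a rotation of order $\hbar\gamma^2/(Mv_xv_yN)$. This is better by a factor of order $\sqrt N$ than any protocol with one compact source, entangled or not. No ring lattice improves on it by more than a constant, and no other part of the square lattice by more than a logarithm. Whether that logarithm can be removed from Eq.~(\ref{eq:any}) remains open.

\end{document}
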